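# A short proof of the classification of representation-finite finite supergroup schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a finite-dimensional cocommutative Hopf superalgebra, not purely even, over an algebraically closed field of odd characteristic. We show that $H$ has finite representation type if and only if its odd primitives form a line $ky$ and $H/Hy$ is semisimple. This gives a short proof of G. Liu's classification of these algebras, and of his theorem that they are Nakayama algebras. The proof uses no earlier classification by representation type, and it also covers characteristics 3 and 5.

## 1. The theorem

Let $k$ be algebraically closed of characteristic $p>2$. Let $H$ be the algebra of measures of a finite supergroup scheme, that is, a finite-dimensional cocommutative Hopf superalgebra. We use the following notation.

- $K=kG$ is the largest ordinary Hopf subalgebra of $H$, so $G$ is the underlying finite group scheme.
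- $L=L_0\oplus V$ is the restricted Lie superalgebra of primitives of $H$, and $u(L)\subseteq H$ is its restricted enveloping algebra.
- $G^\circ$ is the identity component of $G$, and $M$ is the largest diagonalizable central subgroup of $G^\circ$.
- $W_n$ is the Frobenius kernel of the Witt group of length $n$. Thus $kW_n=k[x]/(x^{p^n})$ with $x$ primitive.

**We assume throughout that $V\neq0$**, or equivalently that $H\ne K$. Modules are finite-dimensional and, as in [Liu], ungraded unless stated otherwise.

**Theorem.** *The following are equivalent.*

**(a)** *$H$ has finite representation type.*

**(b)** *$V=ky$ is one-dimensional and $H/Hy=K/Ky^2$ is semisimple.*

**(c)** *$H$ is a Nakayama algebra.*

**(d)** *$u(L)$ has finite representation type, $p\nmid |G(k)|$, and either $K$ is semisimple or $G^\circ/M\cong W_n\rtimes\mu_{p^m}$ for some $n\ge1$, $m\ge0$.*

### Previous results

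Farnsteiner [F2] classified the restricted Lie superalgebras of finite representation type. For $p>5$, the equivalence of (a), (c) and (d) is the main result of Liu [Liu, Theorems 5.3 and 6.1]. His is the only earlier proof I know.

One correction is needed. The condition $p\nmid|G(k)|$ is missing from the statement of Theorem 5.3 in the arXiv version of [Liu], although Lemma 4.2 there shows that it is necessary. The example in Section 6 shows that it cannot be omitted.

Liu's proof uses the structure theory of representation-finite restricted Lie algebras [FS, F1], and repeats the root and weight analysis of [F2] in eight steps. It then uses the Farnsteiner–Voigt structure theorem [FV], the classification of uniserial group schemes [FRV], and presentations of their Hopf algebras by path coalgebras. Sufficiency is proved with crossed products, and the Nakayama property by a separate analysis of blocks.

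### What is new

The proof below needs none of these ingredients. Its new step is a direct argument that **$[V,V]$ commutes with $V$** (Proposition 2). A single quotient then gives (b), and a single exact sequence gives (c). Condition (d) is a translation of (b) into the language of group schemes. To my knowledge, the criterion (b) and the cases $p=3,5$ are also new in this generality.

Three ideas are borrowed. The degree-two class in Proposition 2 is Hochschild's [Ho], and its use to bound periods is known for ordinary restricted Lie algebras [F1]. Applying the Künneth formula to subalgebras of quotients comes from [F2, Liu]. Recognizing Nakayama algebras by the second syzygies of simple modules is standard [ARS, IV.2], and is also done in [Liu].

## 2. Standard facts

We use the following general results. None of them concerns representation type.

**(S1) Masuoka's decomposition** [Ma, Theorem 3.6]. For any ordered basis of $V$, the monomials $v_\alpha=v_{i_1}\cdots v_{i_s}$ with $i_1<\dots<i_s$ form a basis of $H$ as a left $K$-module.

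The adjoint action $h\triangleright a=\sum h_{(1)}a\,\mathcal S(h_{(2)})$ of $K$ preserves $V$ and $[V,V]$. Every subspace $X$ stable under this action satisfies $KX=XK$.

**(S2) The PBW theorem.** Let $\mathfrak a\subseteq L$ be a restricted Lie subsuperalgebra, and let $x_1,\dots,x_r$ be a basis of $\mathfrak a_0$. The elements $z_i=x_i^p-x_i^{[p]}$ generate a central polynomial subalgebra of $U(\mathfrak a)$. Over this subalgebra, $U(\mathfrak a)$ is free on the ordered monomials with even exponents less than $p$ and odd exponents at most 1. The quotient $u(\mathfrak a)=U(\mathfrak a)/(z_1,\dots,z_r)$ is the subalgebra of $H$ generated by $\mathfrak a$.

This follows from the ordinary case, [MS, Proposition 3.4] and (S1). It includes $p=3$, because $[[v,v],v]=0$ holds in $H$ for $v\in V$.

**(S3) Larson–Sweedler and Nichols–Zoeller.** A finite-dimensional Hopf superalgebra is a Frobenius algebra, and is projective over each Hopf subsuperalgebra. To see this, apply [Mo, 2.1.3 and 3.1.5] to the bosonization, which is free of rank two on each side, and use Krull–Schmidt.

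**(S4) Nagata's theorem** [DG, IV, §3, 3.6–3.7]. For a finite group scheme $\Gamma$, the following are equivalent:

- $k\Gamma$ is semisimple;
- $\Gamma^\circ$ is diagonalizable and $p\nmid|\Gamma(k)|$;
- $\Gamma$ contains neither $\alpha_p$ nor $\mathbb Z/p$.

Such groups are called *linearly reductive*. They are closed under subgroups, quotients and extensions.

**(S5) Syzygies** [ARS, IV.3]. Over a self-injective algebra, the Heller operator $\Omega$ permutes the isomorphism classes of nonprojective indecomposable modules. For such a module $X$, the projective cover of $X$ is the injective hull of $\Omega X$.

## 3. Proof that (a) implies (b)

**Lemma 1.** *Let $R$ be a finite-dimensional Hopf superalgebra of finite representation type. Let $B\subseteq R$ be a Hopf subsuperalgebra over which $k$ is not projective. Then $\Omega_B^nk\cong k$ for some $n\geq1$. In particular, $B$ is not isomorphic as an algebra to $\Lambda(k^2)$ or to $k[x,y]/(x^p,y^2)$.*

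*Proof.* By (S3), $k$ is not projective over $R$. Since $\Omega_R$ permutes a finite set, $\Omega_R^nk\cong k$ for some $n\ge1$. Restricting the resolution to $B$ gives $k\cong\Omega_B^nk\oplus(\text{projective})$, which proves the first claim.

Each of the two named algebras is a tensor product of two truncated polynomial algebras, with signs in the first case. The tensor product of their rank-one resolutions is a minimal resolution of $k$ with rank $i+1$ in degree $i$. It is not periodic. ∎

**Proposition 2.** *If $H$ has finite representation type, then $[[V,V],V]=0$.*

*Proof.* Let $A$ be the subalgebra generated by $V$, and put $\mathfrak a=L\cap A=\mathfrak a_0\oplus V$. Then $A=u(\mathfrak a)$ and $[V,V]\subseteq\mathfrak a_0$.

**Case 1: no nonzero $x\in\mathfrak a_0$ satisfies $x^{[p]}=0$.**

By (S4), $u(\mathfrak a_0)$ is commutative and semisimple. So $V=\bigoplus V_\lambda$ is a sum of weight spaces for $\mathfrak a_0$. For $v=\sum v_\lambda$ we have
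$$0=[v^2,v]=\sum_\lambda\lambda(v^2)\,v_\lambda .$$
For each weight $\lambda$, the quadratic form $v\mapsto\lambda(v^2)$ therefore vanishes on the dense open set $\{v_\lambda\ne0\}$, and hence everywhere. Thus every square $v^2$ commutes with $V$. These squares span $[V,V]$.

**Case 2: some nonzero $x\in\mathfrak a_0$ satisfies $x^{[p]}=0$.**

Let $P$ be the projective cover of $k$ over $A$. We show that $V$ acts faithfully on $P$, and that $A$ acts on $P$ by commuting operators.

*Step 1: no nonzero $v\in V$ annihilates $P$.* By (S1), $k[v]$ is free over $k[v^2]$ with basis $1,v$. Hence $k[v]/(v^2)$ is a nonsplit extension of $k$ by $k$, and $k$ is not projective over $k[v]$. But $P$ is projective over $k[v]$ by (S3), so $vP\neq0$. In particular $P\ne k$, and Lemma 1 gives $\Omega_A^nk\cong k$ for some $n\ge1$.

*Step 2: $\Omega_A^2k\cong k$.* Apply (S2) with $x_1=x$, so that $z_1=x^p$ in $U=U(\mathfrak a)$. Let $U^+$ be the augmentation ideal, and put
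$$I=(z_1,\dots,z_r),\qquad J=IU^++kz_2+\dots+kz_r .$$
By (S2), the $z_i$ form a basis of $I/IU^+$. So $J$ is an ideal, and $I/J$ is a trivial module with basis $z_1$. The exact sequence of $A$-modules
$$0\to I/J\to U^+/J\to A\to k\to0$$
defines a class $\zeta\in\operatorname{Ext}_A^2(k,k)$.

Restrict to the subalgebra $B=k[x]/(x^p)$ of $A$. The minimal resolution
$$\cdots\to B\xrightarrow{x^{p-1}}B\xrightarrow{x}B\to k$$
maps to our sequence by sending the generators in degrees $0,1,2$ to $1$, $x$ and $x^p=z_1$. So $\zeta|_B\ne0$. The even part of $\operatorname{Ext}^*_B(k,k)$ is a polynomial ring on one generator of degree two. Hence $\zeta$ is not nilpotent.

Represent $\zeta$ by a map $f:\Omega_A^2k\to k$. Then $\zeta^n$ is represented by a composite
$$k\cong\Omega_A^{2n}k\to\cdots\to\Omega_A^2k\xrightarrow{\,f\,}k .$$
This composite is nonzero, so $f$ is a split surjection. Since $\Omega_A^2k$ is indecomposable, $f$ is an isomorphism.

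*Step 3: $P$ is the injective hull of $k$.* Since $A$ is Frobenius, its space of left integrals $\{a\in A: Va=0\}$ is a line $k\omega$. This line is a graded right ideal, so $\omega V=0$ by parity. As $V$ generates $A$, we get $\omega a=\varepsilon(a)\omega$ for all $a\in A$. Write $P=Ae$ with $e$ idempotent and $\varepsilon(e)=1$. Then $\omega=\omega e\in P$. So the indecomposable injective module $P$ contains a copy of $k$.

*Step 4: conclusion.* By (S5) and Steps 2 and 3, the projective cover of $\Omega_Ak=\operatorname{rad}P$ is $P$ itself. So there is $\varphi\in\operatorname{End}_A(P)$ with image $\operatorname{rad}P$. This map is nilpotent and has one-dimensional cokernel, so it is a single Jordan block.

Every operator commuting with a single Jordan block is a polynomial in it. Therefore $A$ acts on $P$ by commuting operators. For $a\in\mathfrak a_0$ and $v\in V$, the element $av-va\in V$ annihilates $P$. It is zero by Step 1. ∎

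**Proof of (a)⇒(b).** The space $C=[V,V]$ consists of even primitives and is stable under the adjoint action of $K$. By Proposition 2, it commutes with $V$. So, by (S1),
$$HC=CH=\bigoplus_\alpha (KC)\,v_\alpha$$
is a Hopf ideal, and
$$\bar H:=H/HC=\bigoplus_\alpha\bar K\,v_\alpha,\qquad\text{where }\bar K=K/KC .$$
The quotient $\bar H$ has finite representation type and contains $\Lambda(V)$ as a Hopf subsuperalgebra. By Lemma 1, $V=ky$ is one-dimensional. Then $C=ky^2$, and $Hy=yH=Ky^2\oplus Ky$. Hence $H/Hy=\bar K$.

Suppose that $\bar K$ is not semisimple. By (S4), it has a Hopf subalgebra $B$ that is isomorphic to $k[x]/(x^p)$ as an algebra. Since $B$ is local, its adjoint action on the line $ky$ is trivial, so $B$ commutes with $y$. Then
$$B\oplus By\cong k[x,y]/(x^p,y^2)$$
is a Hopf subsuperalgebra of $\bar H$. This contradicts Lemma 1. ∎

## 4. Proof that (b) implies (c), and (c) implies (a)

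Assume (b). By (S1), $H=K\oplus Ky$, and there is an algebra automorphism $\sigma$ of $K$ with $yh=\sigma(h)y$ for $h\in K$.

Choose a primitive idempotent $e\in K$ with $\varepsilon(e)=1$, and put $e'=\sigma(e)$. Right multiplication by $y$ maps $He'$ onto $Hye\subseteq He$. Its cokernel $Ke/Ky^2e$ is a nonzero semisimple quotient of the projective cover $Ke$ of $k$, so it equals $k$. Moreover,
$$\dim He'=2\dim Ke'=2\dim Ke=\dim He .$$
We obtain an exact sequence
$$0\to E\to He'\xrightarrow{\ \cdot y\ }He\to k\to0,\qquad \dim E=1. \tag{1}$$
After reversing the parity of $He'$, this is a sequence of graded modules and even maps.

A graded module $X$ can be tensored with an arbitrary module $S$ by the rule
$$h(a\otimes s)=\sum(-1)^{|h_{(2)}||a|}\,h_{(1)}a\otimes h_{(2)}s .$$
The module $H\otimes S$ is free, by the usual isomorphism $h\otimes s\mapsto\sum h_{(1)}\otimes h_{(2)}s$. Reversing the parity of $H$ merely twists $S$ by the parity automorphism. So tensoring (1) with $S$ gives an exact sequence whose two middle terms are projective.

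Let $S$ be simple and nonprojective, with projective cover $P(S)$. Then
$$E\otimes S\cong\Omega^2S\oplus(\text{projective}).$$
The left side is simple, because $E$ is invertible under $\otimes$. Since $\Omega^2S\neq0$, it follows that $\Omega^2S$ is simple. By (S5), the projective cover of $\Omega S=\operatorname{rad}P(S)$ is then indecomposable.

Thus, for every simple $S$, the module $\operatorname{rad}P(S)$ is zero or has simple top. Any module with simple top is a quotient of some $P(S)$, so its radical is also zero or has simple top. By induction along the radical series, every indecomposable projective is uniserial. These are also the indecomposable injectives, so $H$ is a Nakayama algebra. This proves (c).

Over a Nakayama algebra, every indecomposable module is a quotient of a uniserial projective module [ARS, VI.2.1]. There are finitely many such quotients, so (c) implies (a). ∎

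## 5. Translation into condition (d)

Here we use two more textbook facts about affine algebraic group schemes over an algebraically closed field [DG, IV, §§1–2].

- An extension $1\to U\to\Gamma\to D\to1$ with $U$ unipotent and $D$ diagonalizable splits. See also [SGA3, XVII, 5.1.1].
- A diagonalizable normal subgroup of a connected group is central.

Each of (a) and (d) forces $V=ky$, by Section 3 applied to $H$ or to $u(L)$. So we assume this.

Let $G_1$ be the first Frobenius kernel of $G$, so that $kG_1=u(L_0)$. Define $N\subseteq G_1$ by $kN=k[y^2]$. The span of each power of $y$ is stable under the adjoint action of $K$. Hence $N$ is normal in $G$, and $k(G/N)=K/Ky^2$. The equivalence (a)⇔(b), applied to $H$ and to $u(L)$, now says:
$$\begin{aligned}
H\text{ has finite type}&\iff G/N\text{ is linearly reductive},\\
u(L)\text{ has finite type}&\iff G_1/N\text{ is linearly reductive}.
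\end{aligned}$$
Applying (S4) to the chain $N\subseteq G_1\subseteq G^\circ\subseteq G$, we get
$$\text{(a)}\iff u(L)\text{ has finite type},\quad p\nmid|G(k)|,\quad G^\circ/G_1\text{ is linearly reductive}. \tag{2}$$

**Proof of (d)⇒(a).** We must show that $G^\circ/G_1$ is linearly reductive. This is clear if $K$ is semisimple. Otherwise, let $T\subseteq G^\circ$ be the preimage of $\mu_{p^m}\subseteq G^\circ/M$. It is linearly reductive by (S4).

The Frobenius morphism is natural and kills $W_n$. It therefore maps $G^\circ$ into the Frobenius twist $T^{(1)}$. So $G^\circ/G_1$ embeds in the linearly reductive group $T^{(1)}$. ∎

**Proof of (a)⇒(d).** By (2), only the last condition of (d) remains.

For large $r$, the primitive element $s=y^{2p^r}$ is semisimple. Then $k[s]=kT$ for a diagonalizable subgroup $T\subseteq N$, which is normal in $G$. The Hopf algebra $k(N/T)=k[y^2]/(s)$ is generated by the image $x$ of $y^2$, which is primitive and nilpotent. Hence $N/T\cong W_n$ for some $n\ge0$.

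If $n=0$, then $N$ and $G/N$ are linearly reductive, so $K$ is semisimple.

Suppose $n\ge1$. The group $G^\circ/N$ is diagonalizable by (S4), so
$$G^\circ/T\cong W_n\rtimes D$$
with $D$ connected and diagonalizable. The group $D$ acts on the line $kx$ by a character $\psi$. Since $x$ generates $kW_n$, the kernel of the action of $D$ on $W_n$ is $\ker\psi$.

Let $M'\subseteq G^\circ$ be the preimage of $\ker\psi$. It is normal, connected and linearly reductive, hence diagonalizable and central. We have
$$G^\circ/M'\cong W_n\rtimes\mu_{p^m},$$
where $\mu_{p^m}=\psi(D)$ acts faithfully on the commutative group $W_n$. The center of this semidirect product therefore lies in the unipotent group $W_n$, and has no nontrivial diagonalizable subgroup. So $M'=M$. ∎

This completes the proof of the Theorem.

## 6. Consequences, and the missing hypothesis

The other principal conclusions of [Liu] follow at once.

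**Corollary.** *Suppose that $H$ has finite representation type.*

1. *Both $u(L)$ and $K$ have finite representation type.*
2. *If $[V,V]=0$, then $K$ is semisimple.*
3. *A nonsimple block of $H$ with $n$ simple modules and Loewy length $\ell$ has stable Auslander–Reiten quiver $\mathbb ZA_{\ell-1}/\langle\tau^n\rangle$.*

*Proof.* The claim about $u(L)$ is part of (d). Since $H=K\oplus Ky$ as a $K$-bimodule, each indecomposable $K$-module $X$ is a summand of $H\otimes_KX$. So $X$ is a summand of the restriction of one of the finitely many indecomposable $H$-modules. This proves statement 1.

Statement 2 is (b) with $y^2=0$. Statement 3 holds for every connected nonsimple self-injective Nakayama algebra [ARS, VI.2 and p. 253]. ∎

**Example.** Let $L$ have even basis $t,x$ and odd basis $y$, with
$$[t,y]=y,\quad [t,x]=2x,\quad [y,y]=2x,\quad [x,y]=0,\quad t^{[p]}=t,\quad x^{[p]}=0 .$$
Then $u(L)/u(L)y=k[t]/(t^p-t)$ is semisimple, so $u(L)$ has finite representation type.

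Put $H=u(L)\otimes k[\mathbb Z/p]$. Its Lie superalgebra is $L$, and $G^\circ=W_1\rtimes\mu_p$ with $M=1$. So every condition in (d) holds except $p\nmid|G(k)|$. But
$$H/Hy\cong k[t]/(t^p-t)\otimes k[\mathbb Z/p]$$
is not semisimple, so $H$ has infinite representation type.
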